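# A short proof of the homotopical directed Van Kampen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher recently constructed a combinatorial model structure on directed spaces whose weak equivalences are the maps inducing equivalences of fundamental categories. He showed that the fundamental category preserves all small homotopy colimits. We give a short proof of both statements, in their original generality. The proof uses no homotopies between maps of spaces, no cube lemma, no accessible functors and no appeal to Smith's theorem. As a supplement, we show that the fundamental category induces an equivalence of homotopy theories.

## 1. The theorem

A *d-space* [Gr] is a topological space with a set of continuous paths, called *directed*. This set contains the constant paths and is closed under concatenation and under precomposition with continuous nondecreasing maps $[0,1]\to[0,1]$. Unless we say "continuous", a *path* is a directed path, and a *map* is a continuous map preserving directed paths.

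Let $\mathbf{dTop}$ be either the category of d-spaces with $\Delta$-generated underlying space, or its full subcategory of $\Delta$-Hausdorff objects (those in which every continuous path has closed image).

Let $C_n$ be $[0,1]^n$ with the coordinatewise nondecreasing paths. In the unit discs $D^m$ and spheres $S^{m-1}$, *every* continuous path is directed.

An *elementary homotopy* between two paths with the same endpoints is a map $C_2\to X$ which restricts to these paths on two opposite sides and is constant on each of the other two. A *homotopy* is a finite zigzag of elementary homotopies. The *fundamental category* $\pi X$ has the points of $X$ as objects and the homotopy classes $[\gamma]$ of paths as arrows.

Let $W$ be the class of maps $f$ such that $\pi f$ is an equivalence of categories. Let $I$ consist of the seven *generators*

$$\varnothing\to C_0,\qquad \varnothing\to C_1,\qquad \varnothing\to C_2,\qquad \varnothing\to S^1,$$

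$$S^0\to D^1,\qquad C_1\times S^0\to C_1\times D^1,\qquad S^1\to D^2 .$$

The category $\mathbf{Cat}$ carries the folk model structure [Re]. Its weak equivalences are the equivalences of categories, and its cofibrations are the functors injective on objects. It is combinatorial, and every object is fibrant and cofibrant. We write $LM$ for the underlying $\infty$-category of a model category $M$.

**Theorem 1** (Gaucher [G, Theorems 5.1 and 6.1]). *For either choice of $\mathbf{dTop}$:*

**(a)** *There is a combinatorial model structure on $\mathbf{dTop}$ with generating cofibrations $I$ and weak equivalences $W$.*

**(b)** *The induced functor $L\pi\colon L\mathbf{dTop}\to L\mathbf{Cat}$ preserves all small colimits. In particular, for every small diagram $(X_j)$, the comparison*
$$\operatorname{hocolim}_j\pi X_j\longrightarrow\pi(\operatorname{hocolim}_jX_j)$$
*is represented by an equivalence of categories.*

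### Previous work

Grandis [Gr, Theorem 3.6] proved the Van Kampen theorem for $\pi$ and two subspaces whose interiors cover, following Brown's theorem for groupoids [Br]. Bubenik [Bu] extended it to full subcategories of $\pi X$. Dror Farjoun [DF] proved the undirected analogue of (b). To our knowledge, [G] contains the only previous proof of Theorem 1.

### What is new

We replace each of the three substantial steps of [G] by a simpler argument.

1. **Attaching a cell (Lemma 2).** In [G], three open sets are shown to be homotopy equivalent to the three pieces of the pushout. This takes three sections and four homotopies, each of which must be proved continuous and directed. The homotopy invariance of $\pi$ and the cube lemma are then applied. We observe that the comparison functor is automatically full and bijective on objects, so only faithfulness is at issue. For that, a *left* quasi-inverse suffices. The natural isomorphism it requires comes for free, because the fundamental category of a cell is a preorder. The sections, the homotopies and both auxiliary theorems are no longer needed.

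2. **Trivial fibrations (Lemma 4).** In [G], transport isomorphisms are constructed, their cocycle law is proved by assembling a circle from overlapping arcs, and inverse maps on hom-sets are built. We contract a single loop, and then read off faithfulness from an equivalence relation.

3. **Existence of the model structure (Lemma 5).** The proof in [G] shows that $\pi$ is accessible, and then uses three results on accessible categories together with Smith's theorem. We use a counting argument and Kan's recognition theorem.

From [G] we keep the division into these steps, the collar cover and radial map in Lemma 2, and the formal reductions in Lemma 3 and in the proof of (b). No result of [G] is used. We also include the proof of Grandis's theorem.

The proof of Theorem 1 occupies §§3–5. Section 6, which is not needed for it, recovers the corollaries of [G] on left properness and unions, and proves the following statement, which appears to be new.

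**Theorem 2.** *The functor $L\pi\colon L\mathbf{dTop}\to L\mathbf{Cat}$ is an equivalence of $\infty$-categories.*

## 2. Background

A subset of a d-space is given the paths that lie in it and the $\Delta$-generated refinement of the subspace topology. Thus a map with image in a subspace is a map to that subspace. Open subsets need no refinement.

For a set of maps $J$, let $\operatorname{cell}(J)$ be the class of transfinite composites of pushouts of maps in $J$. Let $\operatorname{inj}(J)$ be the class of maps with the right lifting property against $J$. A *cell map* is a member of $\operatorname{cell}(I)$. Transfinite sequences are always continuous at limit ordinals.

We use the following general facts. None of them concerns the fundamental category.

**(T) Topology.** The category $\mathbf{dTop}$ is locally presentable ([FR]; [G2, after Definition 3.5]).

Colimits of $\Delta$-generated spaces are computed as in ordinary topology. The $\Delta$-Hausdorff ones are stable under pushouts along closed inclusions and under transfinite composites of injections [G1, Propositions B.15 and B.16]. Each generator is, topologically, a finite CW pair. So in both settings, cell attachments and their transfinite composites have their usual underlying spaces. In particular, cell maps are closed embeddings, and a continuous map from a cube to the colimit of a transfinite sequence of cell maps factors through a stage [Ho, 2.4.2 and 2.4.5].

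A continuous path in such a pushout or transfinite composite is directed exactly when it subdivides into finitely many images of directed paths from the diagram [Gr, 1.1].

**(K) Kan's recognition theorem** [Ho, Theorem 2.1.19]. In a locally presentable category, let $W$ be a class of maps containing the identities, closed under retracts and satisfying two-out-of-three. Let $I$ and $J$ be sets of maps with
$$\operatorname{cell}(J)\subseteq W\cap\operatorname{cell}(I),\qquad \operatorname{inj}(I)=W\cap\operatorname{inj}(J).$$
Then there is a combinatorial model structure with weak equivalences $W$, generating cofibrations $I$ and generating trivial cofibrations $J$.

**(H) Homotopy colimits.** Let $M$ be a combinatorial model category. Then $LM$ is cocomplete. Every diagram in $LM$ indexed by a small category is equivalent to a diagram in $M$, and its colimit is the usual homotopy colimit [Ci, 7.7.4, 7.9.8 and 7.9.10, dualized]. In particular, coproducts of cofibrant objects, and pushouts of spans of cofibrations between cofibrant objects, are colimits in $LM$. A functor between cocomplete $\infty$-categories preserves small colimits if it preserves pushouts and small coproducts [Lu1, Proposition 4.4.2.7].

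## 3. Attaching cells

The functor $\pi$ preserves coproducts, because cubes are connected. The only fundamental categories we need to compute are these:

$$\pi(C_n\times D^m)\ \text{ is the preorder in which }\ (t,z)\le(t',z')\iff t\le t'. \tag{$*$}$$

Indeed, a path from $(t,z)$ to $(t',z')$ exists exactly when $t\le t'$ coordinatewise. Given two such paths $(\tau_0,z_0)$ and $(\tau_1,z_1)$, linear interpolation is an elementary homotopy from each of them to $(\max(\tau_0,\tau_1),z_0)$.

By $(*)$, the class of a path is the composite of the classes of the pieces of any subdivision. Likewise, the four sides of a map $C_2\to X$ or $C_1\times D^1\to X$ form a commutative square in $\pi X$.

**Lemma 1** (Grandis). *Suppose that the interiors of $U$ and $V$ cover $X$. Any two functors $\pi U\to P$ and $\pi V\to P$ that agree on $\pi(U\cap V)$ extend uniquely to a functor $\pi X\to P$.*

*Proof.* By Lebesgue's lemma, a path $\gamma$ subdivides into pieces that each lie in $U$ or in $V$. We must define $F(\gamma)$ as the composite of the values of these pieces. The value of a piece in $U\cap V$ is unambiguous, and refining the subdivision does not change the composite. So $F(\gamma)$ is well defined, and $F$ respects constant paths and concatenation.

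An elementary homotopy from $\gamma_0$ to $\gamma_1$ subdivides into a grid of squares that each map into $U$ or into $V$. Each of these gives a commutative square in $P$. Pasting them gives $F(\gamma_0)=F(\gamma_1)$. ∎

**Lemma 2.** *Let $B\to E$ be a generator, let $f\colon B\to A$ be a map, and let $X=A\sqcup_BE$. Then the comparison functor*
$$q\colon P=\pi A\sqcup_{\pi B}\pi E\longrightarrow \pi X$$
*is an isomorphism. Moreover, a continuous path in $A$ that is directed in $X$ is directed in $A$.*

*Proof.* If $B=\varnothing$, then $X$ is a coproduct and both claims are clear. Otherwise $E=C_n\times D^m$ and $B=C_n\times S^{m-1}$. Write $\chi\colon E\to X$, $\iota_A\colon\pi A\to P$ and $\iota_E\colon\pi E\to P$ for the canonical maps.

The functor $q$ is bijective on objects, since both object sets are the pushout of the sets of points. It is therefore full, since every path in $X$ subdivides into paths from $A$ and from $E$. To prove that $q$ is faithful, we construct a functor $d$ with $dq\cong\mathrm{id}_P$.

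The map
$$h\colon E\to E,\qquad h(t,z)=\Bigl(t,\ \frac{z}{\max(1/2,\|z\|)}\Bigr)$$
fixes $B$ and sends $N=\{\|z\|>1/2\}$ into $B$. Cover $X$ by the open sets $U=A\cup\chi(N)$ and $V=\chi(E\setminus B)$. The projections $A\sqcup N\to U$ and $E\setminus B\to V$ are quotient maps, being restrictions of a quotient map over open sets. By (T), paths lift piecewise along them. Hence $(\mathrm{id}_A,fh)$ and $h$ descend to maps
$$r\colon U\to A,\qquad s\colon V\to E .$$
The retraction $r$ proves the last assertion of the lemma.

On $U\cap V$, the map $s$ takes values in $B$ and $r=fs$. By Lemma 1, the functors $\iota_A\circ\pi r$ and $\iota_E\circ\pi s$ glue to a functor $d\colon\pi X\to P$. We have
$$dq\,\iota_A=\iota_A,\qquad dq\,\iota_E=\iota_E\circ\pi h .$$
The second equality holds on $\pi N$ and on $\pi(E\setminus B)$ by construction, and hence on $\pi E$ by the uniqueness in Lemma 1.

By $(*)$, for each $e\in E$ there is a unique arrow $e\to h(e)$ in $\pi E$. It is invertible, it is natural in $e$, and it is the identity when $e\in B$. The images of these arrows in $P$, together with the identities at the points of $A$, give isomorphisms $x\to dq(x)$ for all objects $x$ of $P$. They are natural for arrows from $\pi A$ and from $\pi E$, and these arrows generate $P$. So $dq\cong \mathrm{id}_P$, and $q$ is faithful. ∎

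**Lemma 3.** *The functor $\pi$ preserves colimits of transfinite sequences of cell maps, and pushouts along cell maps.*

*Proof.* Let $X_0\to X_1\to\cdots\to X_\lambda$ present a cell map, one generator at a time. Suppose that a continuous path in $X_0$ is directed in $X_\lambda$, and let $\alpha$ be the first stage at which it is directed. By Lemma 2, $\alpha$ is not a successor. It is not a limit either, since the finitely many pieces given by (T) would come from a common earlier stage. So $\alpha=0$. Thus cell maps reflect directedness.

Now let $Z$ be the colimit of a transfinite sequence $(Z_\alpha)$ of cell maps. A map $C_n\to Z$ factors continuously through some $Z_\alpha$, and the factorization is directed because $Z_\alpha\to Z$ is a cell map. So every point, path and homotopy in $Z$ comes from a stage. This says that $\operatorname{colim}\pi Z_\alpha\to\pi Z$ is an isomorphism.

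Finally, given $X_0\to Y$, the functor
$$\pi Y\sqcup_{\pi X_0}\pi X_\alpha\longrightarrow\pi(Y\sqcup_{X_0}X_\alpha)$$
is an isomorphism by induction on $\alpha$. At a successor, Lemma 2 shows that both sides change by a pushout along the same functor $\pi B\to\pi E$. At a limit, both sides are the colimits of their earlier values, by the previous paragraph. ∎

## 4. Two lemmas on weak equivalences

**Lemma 4.** $\operatorname{inj}(I)\subseteq W$.

*Proof.* Let $p\colon X\to Y$ belong to $\operatorname{inj}(I)$, and let $F$ be a fibre of $p$. For each generator $B\to E$, every map $B\to F$ extends to a map $E\to F$, by lifting a constant map. We first show that *$\pi F$ has exactly one arrow between any two objects.* There is at least one, by extension along $S^0\to D^1$. So it suffices to show that every endomorphism is an identity.

Consider first a loop given by a map $\ell\colon D^1\to F$. By $(*)$, we may reparametrize $\ell$ to be constant near both ends without changing its class. It then descends to a continuous function $S^1\to F$. This function is directed near the base point, where it is constant, and on the complement of the base point. Hence it is directed, by subdivision of paths. It therefore extends to $D^2$, and $(*)$ shows that the class of $\ell$ is an identity.

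Now let $\gamma\colon C_1\to F$ be any loop at a point $a$. Extend $\gamma$ and the constant path at $a$ to a map $C_1\times D^1\to F$. The other two sides of this square are loops of the kind just treated. So three sides of a commutative square are identities, and $[\gamma]$ is an identity too. This proves the claim.

Call an arrow of $\pi X$ *vertical* if it is represented by a path in a fibre. By the claim, the vertical arrows form a groupoid with exactly one arrow between any two points of the same fibre. For arrows $u,v$ of $\pi X$, write $u\sim v$ if $\theta'u=v\theta$ for some vertical arrows $\theta,\theta'$. This is an equivalence relation, and *equivalent parallel arrows are equal*.

Any two lifts of a path $\gamma$ in $Y$ have equivalent classes: extend them to a lift of $\gamma\circ\mathrm{pr}_1\colon C_1\times D^1\to Y$. An elementary homotopy from $\gamma_0$ to $\gamma_1$ in $Y$ lifts to a square in $X$ in which two opposite sides lift $\gamma_0$ and $\gamma_1$ and the other two are vertical. It follows that any lifts of homotopic paths have equivalent classes. So $\pi p$ is faithful.

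A path from $p(a)$ to $p(b)$ has a lift, and composing with vertical arrows moves the endpoints of that lift to $a$ and $b$. So $\pi p$ is full. It is surjective on objects because points lift. ∎

The next lemma is a Löwenheim–Skolem argument, in the spirit of [Bo]. Put $\mathfrak c=2^{\aleph_0}$ and $\kappa=2^{\mathfrak c}$. Then $\kappa^{\mathfrak c}=\kappa$ and $\mathfrak c^+\le\kappa$.

**Lemma 5.** *Let $w\colon X\to Y$ belong to $W$. Every set of at most $\kappa$ points of $X\sqcup Y$ lies in a subset $X'\sqcup Y'$ with at most $\kappa$ points such that $w$ restricts to a map $X'\to Y'$ in $W$.*

*Proof.* For each datum on the left of this table, choose a witness as on the right. This is possible because $w\in W$.

| Datum | Witness |
|---|---|
| a point $x\in X$ | the point $wx$ |
| a point $y\in Y$ | a point $x\in X$, paths $y\to wx$ and $wx\to y$, and homotopies showing that their classes are mutually inverse |
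| points $x,x'\in X$ and a path $\gamma$ from $wx$ to $wx'$ | a path $\alpha$ from $x$ to $x'$ and a homotopy from $w\alpha$ to $\gamma$ |
| parallel paths $\alpha,\beta$ in $X$ with $[w\alpha]=[w\beta]$ in $\pi Y$ | a homotopy from $\alpha$ to $\beta$ |

Suppose that $X'\sqcup Y'$ contains the witness of every datum it contains. The four rows then say in turn that $w(X')\subseteq Y'$, and that $\pi X'\to\pi Y'$ is essentially surjective, full and faithful.

Each datum and each witness occupies at most $\mathfrak c$ points. A set with at most $\kappa$ points contains at most $\kappa^{\mathfrak c}=\kappa$ data, so it still has at most $\kappa$ points after their witnesses are adjoined. Starting from the given set, do this $\mathfrak c^+$ times, taking unions at limit stages. The result has at most $\kappa$ points. Since $\mathfrak c^+$ is regular, each datum in it lies in some stage, and its witness lies in the next. ∎

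## 5. Proof of Theorem 1

**(a)** We define generating trivial cofibrations by a construction due to Smith [Be, Lemma 1.9]. Consider the commutative squares from a generator $B\to E$ to a map $X'\to Y'$ in $W$, where $X'$ and $Y'$ have at most $\kappa$ points. Up to isomorphism, these squares form a set. For each of them, use the small object argument to factor the induced map as
$$X'\sqcup_BE\longrightarrow Z\longrightarrow Y',$$
a cell map followed by a map in $\operatorname{inj}(I)$. The composite $X'\to Z$ is a cell map. It lies in $W$ by Lemma 4 and two-out-of-three. Let $J$ be the set of these maps $X'\to Z$.

We check the hypotheses of (K). The class $W$ inherits the required closure properties from equivalences of categories.

The functor $\pi$ sends the maps in $J$ to equivalences that are injective on objects, that is, to folk trivial cofibrations. By Lemma 3, it does the same for all maps in $\operatorname{cell}(J)$. Hence $\operatorname{cell}(J)\subseteq W\cap\operatorname{cell}(I)$.

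Lemma 4 and the inclusion $J\subseteq\operatorname{cell}(I)$ give $\operatorname{inj}(I)\subseteq W\cap\operatorname{inj}(J)$. Conversely, let $w\colon X\to Y$ lie in $W\cap\operatorname{inj}(J)$, and take a square from a generator $B\to E$ to $w$. By Lemma 5, applied to the images of $B$ and $E$, it factors through one of the squares used to define $J$. So it factors as

$$\begin{array}{ccccc}
B&\longrightarrow&X'&\longrightarrow&X\\
\downarrow&&\downarrow&&\downarrow\\
E&\longrightarrow&Z&\longrightarrow&Y
\end{array}$$

with the middle vertical map in $J$. The right square has a lift, and therefore so does the outer one. Thus $w\in\operatorname{inj}(I)$, and (K) applies.

**(b)** The functor $\pi$ preserves weak equivalences by definition, so it induces $L\pi$. By (H), it suffices to treat coproducts and pushouts.

Every family of d-spaces is weakly equivalent to a family of cofibrant ones. The functor $\pi$ preserves their coproduct, and all categories are cofibrant. So $L\pi$ preserves coproducts.

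By the small object argument, every span is weakly equivalent to a span of two cell maps with cofibrant source. The functor $\pi$ sends this span to a span of folk cofibrations, and preserves its pushout by Lemma 3. Both pushouts are homotopy pushouts. So $L\pi$ preserves pushouts.

The comparison in (b) is therefore invertible in $L\mathbf{Cat}$. Since all categories are fibrant and cofibrant, it is represented by an equivalence of categories. ∎

## 6. Complements

**Left properness** [G, Corollary 5.2]. The folk model structure is left proper, because all its objects are cofibrant. By Lemma 3, $W$ is therefore stable under pushout along cell maps. Every cofibration is a retract of a cell map with the same source, so $\mathbf{dTop}$ is left proper.

**Unions** [G, Corollary 6.2]. The functor $L\pi$ reflects equivalences, by (H) and the definition of $W$. By Theorem 1(b), a square is thus a homotopy pushout exactly when its image under $\pi$ is one.

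Let $X=U\cup V$. The category $\pi U\sqcup_{\pi(U\cap V)}\pi V$ is a folk homotopy pushout, and its comparison functor to $\pi X$ is bijective on objects. So the square of inclusions is a homotopy pushout if and only if this functor is an isomorphism. By Lemma 1, this holds when the interiors of $U$ and $V$ cover $X$.

**Proof of Theorem 2.** We use two more standard facts.

- The underlying $\infty$-category of a combinatorial model category is presentable [Lu2, Proposition 1.3.4.22], and a colimit-preserving functor between presentable $\infty$-categories has a right adjoint [Lu1, Corollary 5.5.2.9].
- The folk model structure is simplicial, and its mapping spaces are the nerves of the groupoids of functors and natural isomorphisms [Re].

Thus $L\pi$ has a right adjoint. Since $L\pi$ reflects equivalences, it suffices, by the triangle identity, to show that each counit $\varepsilon\colon\pi X\to\mathcal C$ is an equivalence. Here $X$ is the value of the right adjoint at the category $\mathcal C$. The composite
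$$\operatorname{Map}(K,X)\to\operatorname{Map}(\pi K,\pi X)\to\operatorname{Map}(\pi K,\mathcal C)$$
is an equivalence, naturally in the d-space $K$.

Let $\partial C_n\subseteq C_n$ be the boundary, and let $a\colon\partial C_n\to X$ be a map. Pass to the homotopy fibres of restriction from $C_n$ to $\partial C_n$, over $a$, $\pi a$ and $\varepsilon\circ\pi a$. The last two are strict fibres, since $\pi\partial C_n\to\pi C_n$ is a folk cofibration. The composite map of fibres is an equivalence, so the second map is surjective on components. Explicitly:

> If $G\colon\pi C_n\to\mathcal C$ extends $\varepsilon\circ\pi a$, then some $G'\colon\pi C_n\to\pi X$ extends $\pi a$ and satisfies $\varepsilon G'\cong G$, by an isomorphism that is the identity at the points of $\partial C_n$.

For $n=0$, this says that $\varepsilon$ is essentially surjective.

For $n=1$, let $u\colon\varepsilon x\to\varepsilon y$ be an arrow, and put $a(0)=x$ and $a(1)=y$. Let $G$ send $0\to t$ to $u$ for all $t>0$, and all other arrows to identities. Then $\varepsilon G'(0\to1)=u$. So $\varepsilon$ is full.

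For $n=2$, let $\alpha,\beta$ be paths from $x$ to $y$ with $\varepsilon[\alpha]=\varepsilon[\beta]$. Let $a$ be $\alpha$ on the bottom side, $\beta$ on the left side, and constant at $y$ on the other two. Define $G$ by $\varepsilon\circ\pi\alpha$ on the bottom side and by $\varepsilon\circ\pi\beta$ on the left side, and let $G$ be constant at $\varepsilon y$ on $(0,1]^2$. For $e\in(0,1]^2$, put
$$G\bigl((s,0)\to e\bigr)=\varepsilon\bigl[\alpha|_{[s,1]}\bigr],\qquad G\bigl((0,t)\to e\bigr)=\varepsilon\bigl[\beta|_{[t,1]}\bigr].$$
These prescriptions agree at $s=t=0$ by hypothesis, so they define a functor on the poset $\pi C_2$. It extends $\varepsilon\circ\pi a$, because it does so on each side and every path in $\partial C_2$ subdivides into paths in the sides. Since $G'$ extends $\pi a$, we obtain
$$[\alpha]=G'\bigl((0,0)\to(1,1)\bigr)=[\beta].$$
So $\varepsilon$ is faithful. ∎

For results in the same spirit about stratified spaces and exit paths, see [Ha].

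## References

[Be] T. Beke, *Sheafifiable homotopy model categories*, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447–475.

[Bo] A. K. Bousfield, *The localization of spaces with respect to homology*, Topology 14 (1975), 133–150.

[Br] R. Brown, *Groupoids and van Kampen's theorem*, Proc. London Math. Soc. (3) 17 (1967), 385–401.

[Bu] P. Bubenik, *Models and van Kampen theorems for directed homotopy theory*, Homology Homotopy Appl. 11 (2009), 185–202.

[Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.

[DF] E. Dror Farjoun, *Fundamental group of homotopy colimits*, Adv. Math. 182 (2004), 1–27.

[FR] L. Fajstrup and J. Rosický, *A convenient category for directed homotopy*, Theory Appl. Categ. 21 (2008), 7–20.

[G] P. Gaucher, *Homotopical interpretation of directed Van Kampen*, arXiv:2611.30197, November 2026. Also listed as *A model structure for the fundamental category*.

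[G1] P. Gaucher, *Left properness of flows*, Theory Appl. Categ. 37 (2021), 562–612.

[G2] P. Gaucher, *Natural homotopy of multipointed d-spaces*, Math. J. Okayama Univ. 68 (2026), 13–62.

[Gr] M. Grandis, *Directed homotopy theory, I*, Cah. Topol. Géom. Différ. Catég. 44 (2003), 281–316.

[Ha] P. J. Haine, *On the homotopy theory of stratified spaces*, arXiv:1811.01119.

[Ho] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, American Mathematical Society, 1999.

[Lu1] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[Lu2] J. Lurie, *Higher Algebra*, 2017.

[Re] C. Rezk, *A model category for categories*, preprint, 1996.
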